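\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cone}{C_b^1(M)}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}

\title{A short proof of the Gröger-Hunt theorem on coupled skinny baker's maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kaplan-Yorke conjecture predicts that the information dimension of a
physical measure typically equals its Lyapunov dimension. Gröger and Hunt tested
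it on two skinny baker's maps, one driving the other. Depending on the order of
the two contraction rates, they found that equality holds for no coupling
function, for every one, or for a prevalent set of them. We give a short,
self-contained proof of all three statements. Conditioning on the driving system
removes the coupling function from the lower bounds, and a probe that reads one
digit of the driving system reduces the prevalent case to a geometric series.
\end{abstract}

\section{Introduction}

The Lyapunov dimension $D_L$ goes back to Kaplan and Yorke \cite{KY}, who proposed
to read off the dimension of an attractor from its Lyapunov exponents. In the form
given to it in \cite{FOY,FKYY}, their conjecture says that $D_L$ typically agrees
with the information dimension $D_1$ of the physical measure. Known cases include
SRB measures on surfaces \cite{Y}, random diffeomorphisms \cite{LY}, and certain
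attracting tori \cite{KMY}.

Products are a natural source of exceptions, since $D_L$ is not additive. Gröger
and Hunt \cite{GH} asked whether coupling the factors removes the discrepancy, and
studied the following model. Let $M:=[0,1)\times\R$ and $0<\alpha,\beta<\frac12$.
For a coupling function $g\in\Cone$, define $F_g:M^2\to M^2$ by
\[
F_g(x,y,z,w):=\big(2x-k,\ \alpha y+(1-\alpha)k,\ 2z-l,\
\beta w+(1-\beta)l+g(x,y)\big),
\]
where $k=\lfloor 2x\rfloor$ and $l=\lfloor 2z\rfloor$. Thus a skinny baker's map
in $(x,y)$ drives a second one in $(z,w)$. We reprove their main result.

\begin{theorem}[Gröger and Hunt]\label{main}
Each $F_g$ has a unique physical measure $\mu_g$, and this measure is ergodic.
\begin{enumerate}
\item[(i)] If $\alpha>\beta$, then $D_1(\mu_g)<D_L(\mu_g)$ for every $g\in\Cone$.
\item[(ii)] If $\alpha=\beta$, then $D_1(\mu_g)=D_L(\mu_g)$ for every $g\in\Cone$.
\item[(iii)] If $\alpha<\beta$, then $D_1(\mu_g)=D_L(\mu_g)$ for a prevalent set
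of $g\in\Cone$.
\end{enumerate}
In each case $\mu_g$ is exact dimensional for the indicated functions $g$.
\end{theorem}

Renaming the coordinates covers the opposite direction of coupling.

\begin{corollary}
If the term $g(x,y)$ is dropped and a term $f(z,w)$ with $f\in\Cone$ is added to
the second coordinate, then Theorem \ref{main} holds with $f$ in place of $g$ and
with $\alpha$ and $\beta$ exchanged.
\end{corollary}

The proof in \cite{GH} determines the regularity of a conjugacy between $F_0$ and
$F_g$ in each of the three cases. For (iii), it then perturbs $g$ by multiples of
$y$ and makes a long analysis of the level sets of an averaged potential in
$\R^4$. Three observations let us avoid this analysis. First, once $x$, $y$ and
$z$ are fixed, $w$ is distributed as a translate of a Cantor measure, and $g$
affects only the translation. Bounds for the mass of an interval are translation
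invariant, so $g$ disappears from all lower bounds on the dimension. Second, a
perturbation that reads the first digit of $y$ has an exactly computable effect.
Third, if we work at one scale at a time, then $x$ and $z$ contribute just a
factor $\eps^2$ at scale $\eps$. What remains is one geometric series.

Section 2 contains the definitions and a standard lemma on dimensions. In
Section 3 we prove Theorem \ref{main}, as the combination of Proposition
\ref{physical}, Corollary \ref{easy} and Theorem \ref{prevalent}. No result of
\cite{GH} is assumed. Section 4 discusses the origin of the ingredients and
answers a question from \cite{GH}.

\section{Preliminaries}

We write $\Cone$ for the Banach space of $C^1$ functions on the interior of $M$
with finite norm $\max\{\|g\|_\infty,\|g'\|_\infty\}$. Such functions are
Lipschitz, and we extend them continuously to $M$.

\begin{definition}
An invariant probability measure $\mu$ of a map $F$ is \emph{physical} if
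$\frac1N\sum_{n<N}\delta_{F^n(u)}\to\mu$ weakly for a set of points $u$ of
positive Lebesgue measure. Let $\mu$ be ergodic with Lyapunov exponents
$\chi_1\geq\dots\geq\chi_d$, where $\chi_1\geq0>\chi_1+\dots+\chi_d$. Its
\emph{Lyapunov dimension} is
\[
D_L(\mu):=j+\frac{\chi_1+\dots+\chi_j}{\abs{\chi_{j+1}}},
\]
where $j$ is the largest index with $\chi_1+\dots+\chi_j\geq0$.
\end{definition}

\begin{definition}
Let $\mu$ be a probability measure on a bounded Borel set $A\subset\R^d$. Let
$N(A,\eps)$ be the least number of open $\eps$-balls covering $A$, and let
$C(\mu,\eps):=\int\mu(B(u,\eps))\,d\mu(u)$. The \emph{box-counting},
\emph{information} and \emph{correlation dimensions} $D_B(A)$, $D_1(\mu)$ and
$D_2(\mu)$ are the limits, as $\eps\to0$, of
\[
\frac{\log N(A,\eps)}{-\log\eps},\qquad
\frac{\int\log\mu(B(u,\eps))\,d\mu(u)}{\log\eps},\qquad
\frac{\log C(\mu,\eps)}{\log\eps}.
\]
Upper and lower limits are marked by a bar above or below. The measure is
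\emph{exact dimensional} if $\log\mu(B(u,\eps))/\log\eps$ tends to the same
constant for $\mu$-almost every $u$.
\end{definition}

By monotonicity in $\eps$, all these upper and lower limits may be taken along any
geometric sequence of radii tending to $0$.

\begin{lemma}\label{sandwich}
If $\overline D_B(A)\leq s\leq\underline D_2(\mu)$, then $\mu$ is exact
dimensional and $D_B(A)=D_1(\mu)=D_2(\mu)=s$.
\end{lemma}
\begin{proof}
Put $V_\eps(u):=\mu(B(u,\eps))$. Split $A$ into $N(A,\eps/2)$ Borel pieces, each
inside an open ball of radius $\eps/2$. On a piece $Q$ we have $V_\eps\geq\mu(Q)$,
so $\int V_\eps^{-1}d\mu\leq N(A,\eps/2)$. Jensen's inequality gives
\[
-\log N(A,\eps/2)\leq\int\log V_\eps\,d\mu\leq\log C(\mu,\eps),
\]
so the three dimensions exist and equal $s$. For $\eta>0$, the sum of
$\eps^{\eta-s}V_\eps+\eps^{\eta+s}V_\eps^{-1}$ over $\eps=2^{-n}$, $n\geq1$, has
finite integral. Hence, for almost every $u$, we have
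$\eps^{s+\eta}\leq V_\eps(u)\leq\eps^{s-\eta}$ for all small $\eps=2^{-n}$.
\end{proof}

\begin{definition}[\cite{HSY}]
A subset of a Banach space is \emph{prevalent} if it contains a Borel set $G$ such
that some compactly supported Borel probability measure gives full mass to every
translate of $G$.
\end{definition}

In particular, a Borel set $G\subset\Cone$ is prevalent if there is a function
$p\in\Cone$ such that, for every $g$, we have $g+\lambda p\in G$ for almost every
$\lambda\in[0,1]$. We call such a $p$ a \emph{probe}.

\section{Proofs}

We write $X\lesssim Y$ if $X\leq KY$ for a constant $K$ that depends at most on
$\alpha$, $\beta$, $g$ and the exponent $\theta$ introduced below.

Equip $\Sigma:=\{0,1\}^{\mathbb N}$ with the fair coin-tossing measure. Let
$\sigma$ be the left shift, and let $a\wedge a'$ be the length of the longest
common initial block of $a$ and $a'$. For $\gamma\in\{\alpha,\beta\}$, put
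\[
\pi_\gamma a:=(1-\gamma)\sum_{i\geq1}\gamma^{i-1}a_i,\qquad
d_\gamma:=\frac{\log2}{\abs{\log\gamma}}<1.
\]
Comparing the first term in which $a$ and $a'$ differ with the remaining terms
gives
\begin{equation}\label{gap}
(1-2\gamma)\gamma^{a\wedge a'}\leq\abs{\pi_\gamma a-\pi_\gamma a'}
\leq\gamma^{a\wedge a'}.
\end{equation}
Let $I$ be an interval of length $\abs I>0$, and let $m\geq0$ be least with
$(1-2\gamma)\gamma^m\leq\abs I$. By \eqref{gap}, all sequences in
$\pi_\gamma^{-1}(I)$ share their first $m$ digits. Hence
\begin{equation}\label{interval}
\operatorname{Prob}(\pi_\gamma a\in I)\leq2^{-m}=\gamma^{md_\gamma}
\lesssim\abs I^{d_\gamma}.
\end{equation}

Next we code the dynamics. The map $\tau(x,a):=(2x-k,\,ka_1a_2\dots)$, with
$k=\lfloor2x\rfloor$, is a bijection of $[0,1)\times\Sigma$. Its inverse is
$(x,a)\mapsto\big(\frac{x+a_1}2,\sigma a\big)$, and we write
$\tau^{-i}(x,a)=(x_{-i},\sigma^ia)$. Let $\Omega:=([0,1)\times\Sigma)^2$, and let
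$\PP$ be the product of the Lebesgue and coin-tossing measures on its four
factors. In binary coordinates, $\tau\times\tau$ is the two-sided Bernoulli shift
on four equally likely symbols, so $\PP$ is invariant and ergodic. Define
\begin{align*}
H_g(x,a)&:=\sum_{i\geq1}\beta^{i-1}g(x_{-i},\pi_\alpha\sigma^ia),\\
\Phi_g(x,a,z,b)&:=\big(x,\ \pi_\alpha a,\ z,\ \pi_\beta b+H_g(x,a)\big).
\end{align*}
The set $A_g:=\Phi_g(\Omega)$ is bounded and $\sigma$-compact. Let $\mu_g$ be the
image of $\PP$ under $\Phi_g$.

\begin{proposition}\label{physical}
The measure $\mu_g$ is ergodic and is the only physical measure of $F_g$.
\end{proposition}
\begin{proof}
We have $\pi_\gamma(ka_1a_2\dots)=\gamma\pi_\gamma a+(1-\gamma)k$ and
$H_g(\tau(x,a))=\beta H_g(x,a)+g(x,\pi_\alpha a)$. Thus
$F_g\circ\Phi_g=\Phi_g\circ(\tau\times\tau)$, and $\mu_g$ is invariant and
ergodic. By the theorems of Birkhoff and Fubini, Lebesgue almost every $(x,z)$
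therefore has a point $(x,y,z,w)$ above it whose orbit equidistributes for
$\mu_g$. Two orbits starting above the same $(x,z)$ have the same $x_n$ and $z_n$
for all $n$, and satisfy
\[
\abs{y_n-y_n'}=\alpha^n\abs{y_0-y_0'},\qquad
\abs{w_{n+1}-w_{n+1}'}\leq\beta\abs{w_n-w_n'}+\operatorname{Lip}(g)\abs{y_n-y_n'}.
\]
So their distance tends to $0$. Weak convergence can be tested on bounded
Lipschitz functions, so the orbit of Lebesgue almost every point of $M^2$
equidistributes for $\mu_g$.
\end{proof}

For $\alpha\leq\beta$, all the dimensions that occur are values of one affine
function. Put
\[
\rho:=\frac{\log\beta}{\log\alpha}=\frac{d_\alpha}{d_\beta}\leq1,\qquad
\Delta(\theta):=2+\theta+\rho(2d_\beta-\theta),\qquad
\theta_*:=\min\{1,2d_\beta\}>d_\beta.
\]

\begin{lemma}\label{lyapunov}
The number $D_L:=D_L(\mu_g)$ does not depend on $g$. For $\alpha\leq\beta$,
\[
D_L=\Delta(\theta_*)=\min\{2+2d_\beta,\ 3+2d_\alpha-\rho\}.
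\]
For all $\alpha$ and $\beta$ we have $D_L\geq2+d_\alpha+d_\beta$, with equality
exactly when $\alpha=\beta$.
\end{lemma}
\begin{proof}
Along orbits with $x$ and $z$ not dyadic, $F_g'$ is lower triangular, with bounded
entries and constant diagonal $(2,\alpha,2,\beta)$. Its exterior powers are also
lower triangular, with bounded entries and constant diagonal, and have size at most
$6$. A product of $n$ such matrices has norm between $\Lambda^n$ and
$O(n^5\Lambda^n)$, where $\Lambda$ is the largest diagonal entry. Thus
$\chi_1+\dots+\chi_i$ is the logarithm of the product of the $i$ largest of
$2,\alpha,2,\beta$, and the exponents are $\log2,\log2,\log\alpha,\log\beta$.

Let $\alpha\leq\beta$. If $\beta<\frac14$, then $j=2$ and
$D_L=2+2d_\beta=\Delta(2d_\beta)$. If $\beta\geq\frac14$, then $j=3$ and
$D_L=3+2d_\alpha-\rho=\Delta(1)$. In both cases $D_L=\Delta(\theta_*)$. The
remaining claims for $\alpha\leq\beta$ follow because $\Delta$ has slope
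$1-\rho\geq0$ and $\Delta(d_\beta)=2+d_\alpha+d_\beta$. The last claim is
symmetric in $\alpha$ and $\beta$.
\end{proof}

One covering gives the upper bounds in all three cases.

\begin{proposition}\label{cover}
Let $g\in\Cone$. Then $\overline D_B(A_g)\leq2+d_\alpha+d_\beta$ if
$\alpha\geq\beta$, and $\overline D_B(A_g)\leq D_L$ if $\alpha<\beta$.
\end{proposition}
\begin{proof}
Put $\gamma:=\max\{\alpha,\beta\}$ and suppose $a\wedge a'\geq n\geq1$. For
$i\leq n$, we have $\abs{x_{-i}-x_{-i}'}\leq\abs{x-x'}$ and
$\abs{\pi_\alpha\sigma^ia-\pi_\alpha\sigma^ia'}\leq\alpha^{n-i}$. Since $g$ is
Lipschitz and bounded,
\[
\abs{H_g(x,a)-H_g(x',a')}
\lesssim\sum_{i=1}^n\beta^{i-1}\big(\abs{x-x'}+\alpha^{n-i}\big)+\beta^n
\lesssim\abs{x-x'}+n\gamma^n.
\]
Now let $\alpha^n\leq\eps<1$ and $m\geq1$. Divide $\Omega$ into pieces by
prescribing $x$ and $z$ up to $\eps$, the first $n$ digits of $a$, and the first
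$m$ digits of $b$. The image of a piece under $\Phi_g$ has width at most $\eps$ in
the first three coordinates, and width $\lesssim\eps+\beta^m+n\gamma^n$ in the
fourth. Therefore
\[
N(A_g,\eps)\lesssim\eps^{-2}\,2^{n+m}\Big(1+\frac{\beta^m+n\gamma^n}{\eps}\Big).
\]
If $\alpha\geq\beta$, take $\eps=\alpha^n$ and the least $m$ with
$\beta^m\leq\eps$. This gives $N(A_g,\eps)\lesssim n\eps^{-2-d_\alpha-d_\beta}$.
If $\alpha<\beta$, take $m=n$. Then $\eps=\beta^n$ gives
$N(A_g,\eps)\lesssim n\eps^{-2-2d_\beta}$, and $\eps=\alpha^n$ gives
$N(A_g,\eps)\lesssim n\eps^{-3-2d_\alpha+\rho}$. Now apply Lemma \ref{lyapunov}.
\end{proof}

\begin{corollary}\label{easy}
If $\alpha\geq\beta$, then every $\mu_g$ is exact dimensional, with
$D_1(\mu_g)=2+d_\alpha+d_\beta$. This number is less than $D_L$ if $\alpha>\beta$,
and equal to $D_L$ if $\alpha=\beta$.
\end{corollary}
\begin{proof}
For $\Phi_g(x,a,z,b)$ to lie in a given $\eps$-ball, each of $x$, $\pi_\alpha a$
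and $z$ must lie in a given interval of length $2\eps$. Once $(x,a,z)$ is fixed,
so must $\pi_\beta b$. By \eqref{interval} and Fubini's theorem, the ball has mass
$\lesssim\eps^{2+d_\alpha+d_\beta}$. Hence
$\underline D_2(\mu_g)\geq2+d_\alpha+d_\beta$, and we conclude by Proposition
\ref{cover} and Lemmas \ref{sandwich} and \ref{lyapunov}.
\end{proof}

It remains to treat $\alpha<\beta$. Let $p\in\Cone$ be a smooth function of $y$
alone, equal to $0$ for $y\leq\alpha$ and to $1-\beta$ for $y\geq1-\alpha$. Then
$p(x,\pi_\alpha a)=(1-\beta)a_1$, and so
\begin{equation}\label{probe}
H_{g+\lambda p}(x,a)=H_g(x,a)+\lambda\,\pi_\beta\sigma a.
\end{equation}
That is, $p$ copies the digits of $y$ into $w$, where they are expanded with the
larger ratio $\beta$. The next lemma measures the gain from averaging over
$\lambda$.

\begin{lemma}\label{smallball}
Let $b\in\Sigma$ be random, and let $\lambda$ be uniform on $[0,1]$ and
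independent of $b$. For $d_\beta\leq\theta\leq1$, $t\in\R$, $\delta\neq0$ and
$\eps>0$,
\[
\operatorname{Prob}\big(\abs{\pi_\beta b+\lambda\delta-t}<\eps\big)
\lesssim\eps^\theta\abs\delta^{d_\beta-\theta}.
\]
\end{lemma}
\begin{proof}
The event requires $\abs{\pi_\beta b-t}<\eps+\abs\delta$. For fixed $b$, it
confines $\lambda$ to an interval of length $2\eps/\abs\delta$. By
\eqref{interval}, its probability is
$\lesssim(\eps+\abs\delta)^{d_\beta}\min\{1,\eps/\abs\delta\}$. This is
$\lesssim\eps^\theta\abs\delta^{d_\beta-\theta}$: use $\theta\geq d_\beta$ if
$\abs\delta\leq\eps$, and $\theta\leq1$ if $\abs\delta>\eps$.
\end{proof}

\begin{proposition}\label{average}
Let $\alpha<\beta$, $g\in\Cone$ and $d_\beta\leq\theta<\theta_*$. With
$\eps_n:=(1-2\alpha)\alpha^n$, we have for all $n\geq1$
\[
\int_0^1C(\mu_{g+\lambda p},\eps_n)\,d\lambda\lesssim\eps_n^{\Delta(\theta)}.
\]
\end{proposition}
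\begin{proof}
Write $\eps=\eps_n$ and fix $\omega=(x,a,z,b)\in\Omega$. Choose
$\omega'=(x',a',z',b')$ according to $\PP$, and independently choose $\lambda$
uniformly in $[0,1]$. By Fubini's theorem, it suffices to bound, uniformly in
$\omega$, the probability of the event
\[
E:=\big\{\abs{\Phi_{g+\lambda p}(\omega')-\Phi_{g+\lambda p}(\omega)}<\eps\big\}.
\]
By \eqref{gap} and \eqref{probe}, this event implies
\[
\abs{x'-x}<\eps,\qquad m:=a\wedge a'\geq n,\qquad\abs{z'-z}<\eps,\qquad
\abs{\pi_\beta b'+\lambda\delta-t}<\eps,
\]
where $\delta:=\pi_\beta\sigma a'-\pi_\beta\sigma a$ and
$t:=\pi_\beta b+H_g(x,a)-H_g(x',a')$.

Condition on $(x',a',z')$ with $n\leq m<\infty$. Then $t$ and $\delta$ are
constants, and $\abs\delta\geq(1-2\beta)\beta^{m-1}$ by \eqref{gap}. Since
$d_\beta-\theta\leq0$, Lemma \ref{smallball} shows that the fourth condition has
probability $\lesssim\eps^\theta\beta^{m(d_\beta-\theta)}$. The variable
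$a\wedge a'$ is almost surely finite, is independent of $(x',z')$, and equals $m$
with probability $2^{-m-1}\leq\beta^{md_\beta}$. Hence
\[
\operatorname{Prob}(E)
\lesssim\eps^{2+\theta}\sum_{m\geq n}\beta^{m(2d_\beta-\theta)}
\lesssim\eps^{2+\theta}\beta^{n(2d_\beta-\theta)}
\lesssim\eps^{2+\theta+\rho(2d_\beta-\theta)},
\]
because $\theta<2d_\beta$ and $\beta^n=\alpha^{n\rho}\lesssim\eps^\rho$.
\end{proof}

\begin{theorem}\label{prevalent}
If $\alpha<\beta$, then for a prevalent set of $g\in\Cone$ the measure $\mu_g$ is
exact dimensional and $D_1(\mu_g)=D_L$.
\end{theorem}
\begin{proof}
By Proposition \ref{cover} and Lemma \ref{sandwich}, the conclusion holds on
\[
G:=\{g\in\Cone:\underline D_2(\mu_g)\geq D_L\}.
\]
Since $\Phi_g(\omega)$ is continuous in $g$, Fatou's lemma shows that
\[
C(\mu_g,\eps_n)=(\PP\times\PP)\big\{(\omega,\omega'):
\abs{\Phi_g(\omega)-\Phi_g(\omega')}<\eps_n\big\}
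\]
is lower semi-continuous in $g$. Thus $G$ is a Borel set.

Let $g\in\Cone$ and $s<D_L=\Delta(\theta_*)$. Choose $\theta\in[d_\beta,\theta_*)$
with $\Delta(\theta)>s$. By Proposition \ref{average},
\[
\int_0^1\sum_{n\geq1}\eps_n^{-s}\,C(\mu_{g+\lambda p},\eps_n)\,d\lambda<\infty,
\]
so $\underline D_2(\mu_{g+\lambda p})\geq s$ for almost every $\lambda\in[0,1]$.
Letting $s$ increase to $D_L$ along a sequence, we get $g+\lambda p\in G$ for
almost every $\lambda\in[0,1]$. Hence $G$ is prevalent.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Discussion}

The lower bounds above use only that $g$ is bounded and measurable. Its Lipschitz
continuity enters the dimension estimates just once, in Proposition \ref{cover}.
Through Lemma \ref{sandwich}, the proof also shows that $D_B(A_g)$ and
$D_2(\mu_g)$ equal $D_1(\mu_g)$ for the functions $g$ in Theorem \ref{main}, as
was observed in \cite{GH}.

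Several ingredients come from \cite{GH}: the series $H_g$, which defines the
conjugacy there, the argument for Proposition \ref{physical}, the covering scales
$\alpha^n$ and $\beta^n$, and the plan of using a one-dimensional probe. Averaging
a two-point estimate over a parameter is Kaufman's method \cite{K}. Sorting pairs
by their first differing digit is the usual next step, as in Falconer \cite{F} and
Pollicott and Simon \cite{PS}. Such averages were combined with prevalence in
\cite{SY,HK}, and Lemma \ref{sandwich} is the familiar comparison of generalized
dimensions. What we add is the conditioning that eliminates $g$, the probe
\eqref{probe}, and the resulting reduction to Lemma \ref{smallball}.

Later work has established formulas of Kaplan-Yorke type in related settings.
Bárány and Käenmäki \cite{BK} treat planar $C^2$ iterated function systems with
triangular derivatives, using transversality and a weak Ledrappier-Young formula.
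Galli, Passaglia and Ulliana \cite{GPU} treat typical solenoidal attractors with
non-conformal fibers. Li, Pan, Tong and Xu \cite{LPTX} use additive combinatorics
to treat planar non-conformal systems of class $C^r$, $r>1$, under separation and
irreducibility assumptions. None of these results is used here.

The probe also answers a question left open in \cite[Section 4]{GH}: can
$D_1(\mu_g)$ lie strictly between the uncoupled value $2+d_\alpha+d_\beta$ and
$D_L$? It can, as the following computation in the manner of McMullen \cite{M}
shows. Let $\alpha<\beta<\frac13$ and $g=\beta p$. By \eqref{probe}, the last
coordinate of $\Phi_g$ is
\[
w=(1-\beta)\Big(\sum_{i\geq1}\beta^{i-1}c_i-a_1\Big),\qquad c_i:=a_i+b_i.
\]
The digits $c_i$ take the values $0,1,2$ with probabilities
$q=(\frac14,\frac12,\frac14)$, which have entropy $\frac32\log2$. If $a_1=a_1'$,
then $(1-3\beta)\beta^{c\wedge c'}\leq\abs{w-w'}\leq2\beta^{c\wedge c'}$. Let
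$n\leq m$ be the least integers with $\alpha^n\leq\eps$ and $\beta^m\leq\eps$, and
put
\[
Q_\eps(\omega):=\{\omega':\abs{x-x'}<\eps,\ \abs{z-z'}<\eps,\
a\wedge a'\geq n,\ c\wedge c'\geq m\}.
\]
For a suitable constant $K$ and all small $\eps$, the preimage of
$B(\Phi_g(\omega),\eps)$ under $\Phi_g$ lies between $Q_{\eps/K}(\omega)$ and
$Q_{K\eps}(\omega)$. Up to a bounded factor, $\PP(Q_\eps(\omega))$ equals
$\eps^24^{-n}\prod_{n<i\leq m}q(c_i)$. Taking logarithms and integrating over
$\omega$ gives
\[
D_1(\mu_g)=2+2d_\alpha+\tfrac32(d_\beta-d_\alpha)=\Delta\big(\tfrac32d_\beta\big).
\]
Since $d_\beta<\log2/\log3<\frac23$, we have $d_\beta<\frac32d_\beta<\theta_*$. So
this value lies strictly between $\Delta(d_\beta)=2+d_\alpha+d_\beta$ and
$\Delta(\theta_*)=D_L$.

Our argument does not address the conjecture in \cite{GH} on bi-directional
coupling. In that setting $y$ depends on the digits $b$ as well, and the
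conditioning step is no longer available.

\end{document}
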